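\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{$B_h[h]$ sequences which are asymptotic bases of order $h+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every $h\ge 2$ we obtain a $B_h[h]$ sequence which is an asymptotic basis of order $h+1$. This gives a linear upper bound in a problem of Kiss and S\'andor. More generally, there is a $B_h[g]$ asymptotic basis of every real order $\kappa>h+(h-1)/g$, and this condition is sharp for subsequences of positive lower relative density of the underlying random sequence.
\end{abstract}
\subjclass[2020]{11B13, 11B34, 05D40}
\keywords{Generalized Sidon sequences, Asymptotic bases, Probabilistic method}
\maketitle

\section{Introduction}

Erd\H os, S\'ark\"ozy and S\'os \cite{ESS} asked whether a Sidon sequence can be an asymptotic basis of order $3$. A set of positive integers is a \textit{$B_h[g]$ sequence} if no integer has more than $g$ representations $a_1+\cdots+a_h$, $a_1\le\cdots\le a_h$, with summands in the set; Sidon sequences are the case $h=2$, $g=1$. Following Cilleruelo \cite{C15}, we allow the order of a basis to be real. If $\kappa=k-1+\varepsilon$, with $k$ an integer and $0<\varepsilon\le 1$, a set is an \textit{asymptotic basis of order $\kappa$} if every large integer $n$ is a sum of $k$ of its elements, one of which is at most $n^{\varepsilon}$. For integral $\kappa$ this is the usual notion.

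The case $h=2$ has received much attention. Kiss, Rozgonyi and S\'andor \cite{KRS} found a Sidon basis of order $4$, and Cilleruelo \cite{C15} found Sidon bases of order $3+\varepsilon$ and a $B_2[2]$ basis of order $3$. Pilatte \cite{Pi} answered the original question affirmatively, using an algebraic construction and a deep theorem of Sawin, and Niu \cite{N} lowered the order below $3$. Pliego \cite{Pl} showed that $B_2[g]$ bases of order $2+\varepsilon$ exist as soon as $g>1/\varepsilon$.

Less is known for $h\ge3$. Kiss and S\'andor \cite{KS} obtained $B_h[1]$ bases of order $2h$, and Pilatte remarked that his method should give $2h-1$. At the other end, the generalized Erd\H os--Tur\'an conjecture predicts that no $B_h[g]$ sequence is an asymptotic basis of order $h$. Kiss \cite{K} proved that the order $h+1$ is possible for some $g$, with no control on its size. Kiss and S\'andor \cite[Problem 2]{KS} then asked for the least value $g(h)$ of such a $g$; the problem is restated in \cite[Problem 6.4]{N}. We bound it by $h$.

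\begin{theorem}\label{main}
Let $\kappa>2$ be a real number. There is an asymptotic basis of order $\kappa$ which, for every integer $h$ with $2\le h<\kappa$, is a $B_h[g_h]$ sequence with
\begin{equation}\label{gh}
g_h=\left\lfloor\frac{\kappa-1}{\kappa-h}\right\rfloor .
\end{equation}
In particular, $g(h)\le h$ for every $h\ge2$.
\end{theorem}

The number $g_h$ is the least integer $g$ with $\kappa>h+(h-1)/g$. Thus there are also $B_h[h-1]$ bases of order $h+1+\varepsilon$, and $B_h[g]$ bases of order $h+\varepsilon$ whenever $g>(h-1)/\varepsilon$. The results quoted above from \cite{C15,KRS,KS,Pl} are all special cases. The exponent $h+(h-1)/g$ also occurs in Cilleruelo's greedy construction of $B_h[g]$ sequences \cite{C17}, where no basis property is required.

Our basis is extracted from a random sequence $A$ in the sense of Erd\H os and R\'enyi \cite{ER}. The events $\{x\in A\}$ are independent and
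\begin{equation}\label{px}
P(x\in A)=p_x=\min\left\{\tfrac12,\ C(\log x)^{1/k}x^{-1+1/\kappa}\right\},
\end{equation}
where $k=\lceil\kappa\rceil$ and $C$ is a large constant. The elements that we remove have relative density zero in $A$. Removing many more would not help.

\begin{theorem}\label{sharp}
Almost surely, if $B\subset A$ has positive lower relative density in $A$ and $2\le h<\kappa$, then some integer has at least $g_h$ representations as a sum of $h$ elements of $B$.
\end{theorem}

Theorem \ref{sharp} says nothing about other sequences, and we do not determine $g(h)$ for $h\ge3$. Pilatte's theorem, which reads $g(2)=1$, shows that algebraic constructions can do better than random ones.

As in \cite{C15,KRS,KS,Pl}, we remove the largest element of each unwanted configuration and show that every large integer keeps a representation. For general $h$ and $g$ the representations can overlap in too many ways to be listed. We therefore take as unwanted configurations the minimal spaces of linear relations whose dimension is large compared with their support. A single rank inequality then covers all overlaps. Weighing points against constraints in this way is familiar from the work of Shelah and Spencer \cite{SS} on sparse random graphs and of R\"odl and Ruci\'nski \cite{RR} on linear systems. The use of Janson's inequality together with families of disjoint representations goes back to Erd\H os and Tetali \cite{ET}.

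\section{Notation and general lemmas}

\subsection{Notation}
We fix $\kappa>2$ and put
$$k=\lceil\kappa\rceil\ge3,\qquad \varepsilon=\kappa-k+1\in(0,1],\qquad c=1/\kappa .$$
The sequence $A$ is defined by \eqref{px}. The constant $C$ is chosen in Lemma \ref{cover} and depends only on $\kappa$. Unless otherwise stated, implied constants may depend on $\kappa$ and $C$. We write $B(x)=|B\cap[1,x]|$ for any sequence $B$. By the strong law of large numbers, almost surely
\begin{equation}\label{count}
A(x)\sim C\kappa\,x^{c}(\log x)^{1/k}.
\end{equation}

\begin{itemize}
\item[i)] Let $V=\max_{2\le h<\kappa}(g_h+1)h$. Let $\eta$ be the least positive number among $c$ and the numbers $m-cv$, where $m$ and $v$ are integers in $[0,V]$.

\item[ii)] Let $U$ be a vector space of rational valued functions. We denote by $S(U)$ the union of the supports of its elements. For a finite set $Z$, we denote by $r_U(Z)$ the dimension of the space of restrictions of the elements of $U$ to $Z$. The indicator function of a set $T$ is $1_T$.

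\item[iii)] A \textit{relation} is a finitely supported function $u$ from the positive integers to $\mathbb Q$ such that $\sum_xu(x)x=0$. It is \textit{short} if its values are integers in $[-k,k]$. A space $U$ of relations is \textit{admissible} if
$$U=\{u\in W:\ u=0\text{ on }Y\}$$
for some set $Y$ and some space $W$, spanned by short relations, with $|S(W)|\le V$.

The elements of an admissible space which vanish on a given set form an admissible space. If we number $S(U)$ increasingly and regard $U$ as a subspace of $\mathbb Q^{|S(U)|}$, then only finitely many subspaces arise from admissible spaces.

\item[iv)] A nonzero admissible space $U$ is \textit{dense} if
$$\dim U>c\,(|S(U)|-1).$$
It is \textit{minimal} if it is dense and has no dense proper subspace. Every dense space contains a minimal one.
\end{itemize}

\subsection{Probabilistic lemmas}
Besides the Borel--Cantelli lemma, the proof of Theorem \ref{main} needs the following inequality; see \cite[Theorem 8.1.1]{AS}.

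\begin{theorem}[Janson's inequality]\label{janson}
Let $\Omega$ be a finite family of finite sets of positive integers, and put
$$\mu=\sum_{T\in\Omega}P(T\subset A),\qquad
\Delta=\sum_{\substack{T,T'\in\Omega\\ T\ne T',\ T\cap T'\neq\emptyset}}P(T\cup T'\subset A).$$
The probability that $A$ contains no member of $\Omega$ is at most $e^{-\mu+\Delta}$.
\end{theorem}

The next result is used only for Theorem \ref{sharp}. We write $[N]_q$ for the random set which contains each integer of $[1,N]$ independently with probability $q$.

\begin{theorem}[Schacht \cite{S}]\label{schacht}
Let $M$ be an integer matrix of full row rank whose columns add up to zero, and assume that $Mx=0$ has a solution in distinct positive integers. Put
$$m(M)=\max_{|J|\ge2}\frac{|J|-1}{|J|-1+\operatorname{rank}M_{\bar J}-\operatorname{rank}M},$$
where $J$ runs over sets of columns and $M_{\bar J}$ is formed by the columns outside $J$. Let $\delta>0$ and let $q=q(N)$ satisfy $qN^{1/m(M)}\to\infty$. Then, with probability tending to $1$, every subset of $[N]_q$ with at least $\delta|[N]_q|$ elements contains a solution of $Mx=0$ in distinct integers.
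\end{theorem}

\subsection{A technical lemma}
The elements of a configuration may have very different sizes. We deal with this by treating one scale at a time.

\begin{lemma}\label{tech}
Let $W$ be a subspace of $\mathbb Q^v$, let $X_1,\dots,X_v\in\{1,2,4,\dots\}$, and put $Z_t=\{i:\ X_i>e^t\}$. Let $\mathcal X$ be a set of integer vectors $x$ with $X_i\le x_i<2X_i$ for all $i$. Assume that, for every $w\in W$, the scalar product $w\cdot x$ is constant on $\mathcal X$. Then
$$\sum_{x\in\mathcal X}(x_1\cdots x_v)^{c-1}\le\exp\left(\int_0^\infty\big(c|Z_t|-r_W(Z_t)\big)\,dt\right).$$
\end{lemma}
\begin{proof}
We may assume $X_1\ge\cdots\ge X_v$. Take a matrix whose rows span $W$, and let $I$ be the set of indices of the columns which are not in the span of the preceding ones. These columns are independent. Since $Z_t$ is an initial segment, we have $|I\cap Z_t|=r_W(Z_t)$.

A vector of $\mathcal X$ is determined by its coordinates outside $I$, so $|\mathcal X|\le\prod_{i\notin I}X_i$. As $c<1$, the sum is at most $\prod_iX_i^c\prod_{i\in I}X_i^{-1}$. It remains to note that
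$$\sum_i\log X_i=\int_0^\infty|Z_t|\,dt\qquad\text{and}\qquad\sum_{i\in I}\log X_i=\int_0^\infty|I\cap Z_t|\,dt.$$
\end{proof}

\section{Proof of Theorem \ref{main}}

We say that $x\in A$ is \textit{removed} if $x=\max S(U)$ for some minimal space $U$ with $S(U)\subset A$. In this section $B$ is the set of elements of $A$ which are not removed. By construction,
\begin{equation}\label{nodense}
\text{no dense space $U$ satisfies }S(U)\subset B.
\end{equation}

\subsection{Combinatorial lemmas}

\begin{lemma}\label{bhg}
For $2\le h<\kappa$, the set $B$ is a $B_h[g_h]$ sequence.
\end{lemma}
\begin{proof}
Write $g=g_h$, so that $g\kappa>gh+h-1$. Suppose that some integer has $g+1$ distinct representations as a sum of $h$ elements of $B$. Let $w_0,\dots,w_g$ be their multiplicity functions. The differences $w_i-w_j$ are short relations, and the supports of the $w_i$ cover at most $(g+1)h\le V$ integers. Hence the differences within any subfamily span an admissible space with support in $B$. We find a dense one, which contradicts \eqref{nodense}.

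\begin{itemize}
\item Assume that $w_0,\dots,w_g$ are affinely independent. Their differences span a space $U$ of dimension $g$, and
$$c\,(|S(U)|-1)\le\frac{gh+h-1}{\kappa}<g.$$

\item Otherwise, take a minimal affinely dependent subfamily. Since the $w_i$ are distinct, it has $m+2$ members with $m\ge1$, and its differences span a space $U$ of dimension $m$. We claim that $|S(U)|\le mh$.

If $m=1$, the three members are collinear. The middle one is a combination of the other two with positive coefficients, so its support contains theirs and $|S(U)|\le h$.

If $m\ge2$, we use that the members satisfy an identity $\sum\lambda_iw_i=0$ in which no $\lambda_i$ vanishes. An integer in the support of one member therefore lies in the support of a second one, and $|S(U)|\le(m+2)h/2\le mh$.

The claim follows, and $h<\kappa$ gives $c\,(|S(U)|-1)<m$.
\end{itemize}
\end{proof}

\begin{lemma}\label{rank}
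If $U$ is minimal and $Z$ is a nonempty proper subset of $S(U)$, then
$$r_U(Z)\ge c|Z|+\eta.$$
\end{lemma}
\begin{proof}
By the definition of $\eta$, it is enough to prove $r_U(Z)>c|Z|$. The elements of $U$ which vanish on $Z$ form an admissible proper subspace $U'$, and $r_U(Z)=\dim U-\dim U'$. If $U'=0$, then
$$r_U(Z)=\dim U>c\,(|S(U)|-1)\ge c|Z|.$$
If $U'\ne0$, we use that $U'$ is not dense and that $S(U')\subset S(U)\setminus Z$. This gives
$$r_U(Z)>c\,(|S(U)|-1)-c\,(|S(U)|-|Z|-1)=c|Z|.$$
\end{proof}

We next add the equation which prescribes the sum of a set $T$ of $k$ integers.

\begin{lemma}\label{rank2}
Let $U$ be minimal, let $T$ be a set of $k$ positive integers which meets $S(U)$, and put $W=U+\mathbb Q1_T$. If $Y\subset T\cup S(U)$ and $Y$ meets $T$, then
\begin{itemize}
\item[i)] $c|Y|-r_W(Y)\le c|Y\cap T|-1$;
\item[ii)] $c|Y|-r_W(Y)\le ck-1-\eta$ when $T\subset Y$.
\end{itemize}
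\end{lemma}
\begin{proof}
The set $Y'=Y\setminus T$ is a proper subset of $S(U)$. The restriction of $1_T$ to $Y$ is nonzero and vanishes on $Y'$, so
$$r_W(Y)\ge1+r_U(Y').$$
If $Y'\ne\emptyset$, Lemma \ref{rank} gives $r_W(Y)\ge1+c|Y'|+\eta$, and both assertions follow.

If $Y'=\emptyset$, then i) is clear. For ii) we have $Y=T$, and since $\eta\le1$ it suffices to show that $r_W(T)\ge2$. Suppose not. Then the restrictions of the elements of $U$ to $T$ are multiples of $1_T$. They are not all zero, so $T\subset S(U)$ and $r_U(T)=1$. If $T\ne S(U)$, this contradicts Lemma \ref{rank}, because $ck\ge1$. If $T=S(U)$, then $1_T$ is a relation, which is impossible because the elements of $T$ are positive.
\end{proof}

We now specify the representations of $n$ that we shall use. Put
$$\ell=\left\lceil\frac{3}{\eta\varepsilon}\right\rceil,\qquad L=\ell V,\qquad \delta_j=k^{-3j}\quad(1\le j\le L).$$
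Let $\Omega_{n,j}$ be the family of sets of integers $\{x_1,\dots,x_k\}$ such that $x_1+\cdots+x_k=n$ and
$$\delta_jn^{\varepsilon}<x_1\le2\delta_jn^{\varepsilon},\qquad i\delta_jn<x_i\le(i+1)\delta_jn\quad(2\le i\le k-1).$$
Since $k\ge3$, these conditions imply
$$(1-k^2\delta_j)n\le x_k<(1-2\delta_j)n .$$
For large $n$, the $kL$ intervals in the last two displays are pairwise disjoint. In particular each member of $\Omega_{n,j}$ has $k$ elements, and members of different families are disjoint. We write $\Omega_n=\bigcup_{j\le L}\Omega_{n,j}$.

\begin{lemma}\label{cover}
If $C$ is large enough in terms of $\kappa$, then for each $j\le L$ the probability that $A$ contains no member of $\Omega_{n,j}$ is $O(n^{-2})$.
\end{lemma}
\begin{proof}
We apply Theorem \ref{janson} to $\Omega_{n,j}$. For large $n$, and with constants depending only on $\kappa$, we have
$$|\Omega_{n,j}|\asymp n^{\kappa-1}\qquad\text{and}\qquad P(T\subset A)\asymp C^k(\log n)\,n^{(c-1)\kappa}=C^k(\log n)\,n^{1-\kappa}$$
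for all $T\in\Omega_{n,j}$. Hence $\mu\asymp C^k\log n$, and we choose $C$ so that $\mu\ge2\log n$ for every $j$ and all large $n$.

Two distinct members $T,T'$ which meet differ exactly in a set $D$ of positions with $2\le|D|\le k-1$. Give weight $\varepsilon$ to the position $1$ and weight $1$ to the other positions. Let $d$ be the total weight of $D$, so that $d\le\kappa-\varepsilon$. The set $D$ contains a position of weight $1$, and the entry of $T'$ in that position is determined by its other entries. Given $T$ and $D$, there are therefore $O(n^{d-1})$ choices for $T'$, each with $P(T'\setminus T\subset A)=n^{(c-1)d+o(1)}$. Thus
$$\Delta\le\mu\,n^{c(\kappa-\varepsilon)-1+o(1)}=n^{-c\varepsilon+o(1)},$$
and $e^{-\mu+\Delta}\ll n^{-2}$.
\end{proof}

A \textit{chain} for $n$ is a sequence $(T_1,U_1),\dots,(T_\ell,U_\ell)$ such that, for every $i$,
\begin{itemize}
\item $T_i\in\Omega_n$;
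\item $U_i$ is minimal, $S(U_i)\subset[1,n]$ and $S(U_i)$ meets $T_i$;
\item $T_i$ is disjoint from $T_{i'}\cup S(U_{i'})$ for all $i'<i$.
\end{itemize}
Its \textit{support} is the union of all the sets $T_i$ and $S(U_i)$. The sets $S(U_i)$ may overlap one another in any way.

\begin{lemma}\label{chain}
The probability that $A$ contains the support of a chain for $n$ is $O(n^{-2})$.
\end{lemma}
\begin{proof}
Write the support of a chain as $x_1<\cdots<x_v$, where $v\le\ell(k+V)$, and identify each $x_a$ with its index $a$. The \textit{type} of the chain consists of $v$, the subsets $T_i$ of $\{1,\dots,v\}$, the subspaces $U_i$ of $\mathbb Q^v$, and the powers of two $X_a$ with $X_a\le x_a<2X_a$. There are $n^{o(1)}$ types.

Fix a type which occurs, and let $\mathcal X$ be the set of vectors $(x_1,\dots,x_v)$ arising from chains of this type. Put
$$W_i=U_i+\mathbb Q1_{T_i},\qquad W=W_1+\cdots+W_\ell.$$
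For $x\in\mathcal X$ we have $1_{T_i}\cdot x=n$, and $u\cdot x=0$ for $u\in U_i$. So Lemma \ref{tech} applies, and we keep its notation $Z_t$. It gives
\begin{equation}\label{type}
\sum_{x\in\mathcal X}p_{x_1}\cdots p_{x_v}\le n^{o(1)}\exp\left(\int_0^\infty\big(c|Z_t|-r_W(Z_t)\big)\,dt\right).
\end{equation}

Let $N_i$ be the set of elements of $T_i\cup S(U_i)$ which lie in no $T_{i'}\cup S(U_{i'})$ with $i'<i$. The sets $N_i$ partition $\{1,\dots,v\}$, and $T_i\subset N_i$. For every set $Z$ of indices,
\begin{equation}\label{triangular}
r_W(Z)\ge\sum_{i\le\ell}r_{W_i}(Z\cap N_i).
\end{equation}
Indeed, choose in each $W_i$ as many vectors as possible with independent restrictions to $Z\cap N_i$. In a nontrivial linear combination of all these vectors, consider the largest $i$ which occurs. The spaces $W_{i'}$ with $i'<i$ vanish on $N_i$, so the combination does not vanish on $Z\cap N_i$.

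By \eqref{triangular}, the integral in \eqref{type} is at most $\sum_{i\le\ell}\int_0^\infty f_i(t)\,dt$, where
$$f_i(t)=c|Z_t\cap N_i|-r_{W_i}(Z_t\cap N_i).$$
Put $\tau=\log n$. By the definition of $\Omega_n$ and Lemma \ref{rank2}, there is a constant $K$ with the following properties.
\begin{itemize}
\item If $0\le t\le\varepsilon\tau-K$, then $T_i\subset Z_t$, so $f_i(t)\le ck-1-\eta$.
\item If $\varepsilon\tau\le t\le\tau-K$, then $|T_i\cap Z_t|=k-1$, so $f_i(t)\le c(k-1)-1$.
\item If $t\ge\tau$, then $Z_t$ is empty and $f_i(t)=0$.
\end{itemize}
The remaining values of $t$ form a set of measure at most $2K$, and $f_i$ is bounded. Since $c(k-1+\varepsilon)=1$, we obtain
\begin{eqnarray*}
\int_0^\infty f_i(t)\,dt&\le&\varepsilon\tau\,(ck-1-\eta)+(1-\varepsilon)\tau\,\big(c(k-1)-1\big)+O(1)\\
&=&-\eta\varepsilon\tau+O(1).
\end{eqnarray*}
Hence the sum in \eqref{type} is at most $n^{-\eta\varepsilon\ell+o(1)}\le n^{-3+o(1)}$. Summing over the types proves the lemma.
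\end{proof}

\subsection{End of the proof}
By Lemma \ref{bhg}, we only have to show that $B$ is almost surely an asymptotic basis of order $\kappa$. Lemmas \ref{cover} and \ref{chain} and the Borel--Cantelli lemma imply that, almost surely, the following holds for all large $n$: the set $A$ contains $L$ pairwise disjoint members of $\Omega_n$, and it does not contain the support of any chain for $n$.

Fix such an $n$, and suppose that each of these $L$ sets $T$ contains a removed element. Then for each $T$ there is a minimal space $U_T$ with $S(U_T)\subset A$ and $\max S(U_T)\in T$. In particular $S(U_T)\subset[1,n]$.

Select one of the sets $T$, discard all those which meet $S(U_T)$, including $T$ itself, and repeat. The sets are pairwise disjoint, so at most $V$ of them are discarded at each step. Since $L=\ell V$, we can make $\ell$ selections. The selected pairs $(T,U_T)$ form a chain for $n$ with support in $A$, a contradiction.

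Therefore $B$ contains a member of $\Omega_n$, and $n$ is a sum of $k$ distinct elements of $B$, one of which is at most $n^\varepsilon$. Taking $\kappa=h+1$ in \eqref{gh} gives $g_h=h$. This proves Theorem \ref{main}. \qed

\medskip

Finally we check the assertion, made in the introduction, that $A\setminus B$ has relative density zero in $A$. If $U$ is minimal, then $c|Z|-r_U(Z)\le c-\eta$ for every $Z\subset S(U)$. For $Z=S(U)$ this holds because $U$ is dense, for $Z=\emptyset$ because $\eta\le c$, and otherwise by Lemma \ref{rank}. Splitting into types as in Lemma \ref{chain} and applying Lemma \ref{tech}, we see that the expected number of removed elements up to $x$ is at most $x^{c-\eta+o(1)}$. Markov's inequality at the powers of two and the Borel--Cantelli lemma give $A(x)-B(x)=O(x^{c-\eta/2})$ almost surely. So $B$ also satisfies \eqref{count}.

\section{Proof of Theorem \ref{sharp}}

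Fix $h$ and write $g=g_h$. There is nothing to prove if $g=1$, so we assume $g\ge2$. Take $gh$ variables, divided into $g$ blocks of size $h$, and let $M$ be the $(g-1)\times gh$ matrix expressing that all the blocks have the same sum. It satisfies the hypotheses of Theorem \ref{schacht}. A solution in distinct elements of a set gives an integer with $g$ representations in that set.

The row space of $M$ consists of the vectors which are constant on each block and have sum zero. If a set $J$ of columns contains exactly $j$ whole blocks, then $\operatorname{rank}M-\operatorname{rank}M_{\bar J}=\max\{j-1,0\}$. Hence
$$m(M)=\max_{1\le j\le g}\frac{jh-1}{j(h-1)}=\frac{gh-1}{g(h-1)}.$$
The inequality $g(\kappa-h)\le\kappa-1$, which follows from \eqref{gh}, is equivalent to
\begin{equation}\label{threshold}
1-c\le1/m(M).
\end{equation}

Fix $0<\delta<1$ and choose $\theta>0$ with $\theta^c<\delta/4$. Let $q$ be the largest $p_x$ with $\theta N<x\le N$. Then $q\asymp_\theta N^{c-1}(\log N)^{1/k}$, so $qN^{1/m(M)}\to\infty$ by \eqref{threshold}. We couple $A$ with $[N]_q$ in such a way that $A\cap(\theta N,N]\subset[N]_q$.

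By \eqref{count} and the law of large numbers for $|[N]_q|$, there is $\delta'>0$, independent of $N$, such that with probability tending to $1$ we have
$$\delta A(N)-A(\theta N)\ge\delta A(N)/2\ge\delta'\,|[N]_q| .$$
Theorem \ref{schacht} now shows that, with probability tending to $1$, every subset of $A\cap[1,N]$ with at least $\delta A(N)$ elements contains a solution of $Mx=0$ in distinct integers. Almost surely this happens for infinitely many $N$, and then every $B\subset A$ with $\liminf B(N)/A(N)>\delta$ contains such a solution. We conclude by letting $\delta$ run over $1/2,1/3,\dots$. \qed

\end{document}
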